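\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Equivariant MMP for polarized endomorphisms]
{A short proof of the equivariant minimal model program for polarized endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

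\begin{abstract}
Meng and Zhang proved that a $\Q$-factorial klt projective variety with a polarized endomorphism $f$ has a minimal model program which is equivariant for a power of $f$ and ends with a $Q$-abelian variety. We give a short proof of their theorem, with all its assertions.

Up to a scalar, $f$ acts on numerical classes as an isometry, so the orbit of an extremal ray returns arbitrarily close to it. A negative extremal ray is isolated, and is therefore periodic. This replaces the study of the orbits of exceptional loci. The end product is identified on a single quasi-\'etale cover, with no use of abundance. No earlier result on endomorphisms is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the base field $k$ is uncountable, algebraically closed and of characteristic zero, as in \cite{MZ18}. Let $q>1$ be an integer. We call a surjective endomorphism $f$ of a projective variety $X$ {\it $q$-polarized}, or just {\it polarized}, when some ample Cartier divisor $H$ satisfies $f^*H\sim qH$. The identity of a point counts as $q$-polarized.

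A {\it quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. A variety is {\it $Q$-abelian} if one of its quasi-\'etale covers is an abelian variety. We write $\N^1(X)$ and $\N_1(X)$ for the dual real vector spaces of numerical classes of Cartier divisors and of curves. They contain the dual cones $\Nef(X)$ and $\NE(X)$.

Our aim is a simpler proof of the main theorem of Meng and Zhang on the minimal model program (MMP).

\begin{theorem}\label{main}{\rm(\cite[Theorem 1.8]{MZ18})}
Let $X$ be a $\Q$-factorial klt projective variety with a polarized endomorphism $f$. After $f$ is replaced by a positive power, say $q$-polarized, there is a sequence
$$X=X_1\dashrightarrow X_2\dashrightarrow\cdots\dashrightarrow X_r=Y$$
of divisorial contractions, flips and Fano contractions of $K_{X_i}$-negative extremal rays, such that $Y$ is $Q$-abelian, $X\to Y$ is a morphism, the sequence is a relative MMP over $Y$, and $f$ descends to an endomorphism $f_i$ of each $X_i$. Moreover:
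\begin{itemize}
\item[(1)] When $K_X$ is pseudo-effective, $X=Y$. In every case, $f_r$ lifts to a polarized endomorphism of an abelian variety which is a quasi-\'etale cover of $Y$.
\item[(2)] Each $X_i\to Y$ is an equi-dimensional morphism whose fibres are all irreducible and rationally connected. Each $f_i$ is polarized by an ample Cartier divisor $H_i$. When $K_X$ is not pseudo-effective, the last step $X_{r-1}\to Y$ is a Fano contraction.
\item[(3)] For $i<r$, we have $q=(\deg f_i)^{1/\dim(X_i)}$, and the pullback of $H_i$ to $X$ is an eigenvector of $f^*$ with eigenvalue $q$. These pullbacks and the pullback of $\N^1(Y)$ together span $\N^1(X)$.
\item[(4)] $f^*$ is a scalar on $\N^1(X)$, necessarily $q$, exactly when $f_r^*$ is a scalar on $\N^1(Y)$.
\end{itemize}
\end{theorem}

The central point is that a power of $f$ fixes each ray to be contracted.

\begin{proposition}\label{periodic}
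Let $f$ be a polarized endomorphism of a $\Q$-factorial klt projective variety $X$, and let $R$ be a $K_X$-negative extremal ray of $\NE(X)$. Then $(f^s)_*R=R$ for some $s>0$.
\end{proposition}

The proof in \cite[Lemmas 6.1--6.5]{MZ18}, which develops that of \cite{Zh10}, has two stages. An induction on codimension, using the ramification of $f$, shows that the exceptional locus is totally periodic. The ray is then recovered from the intersection form on a component of this locus. The later treatments \cite{CMZ, Me20, MZ20} and the quantitative version \cite{CL} also go through totally periodic subvarieties.

We need neither stage. The map $f_*/q$ is an isometry of $\N_1(X)$ for a suitable norm, so the orbit of $R$ comes back arbitrarily close to $R$. By the cone theorem, no other extremal ray is close to $R$. The type of the contraction plays no role.

\begin{remark}
Two other parts of the proof become shorter.

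(1) The descent of polarizations follows from the same norm by averaging. This replaces the analysis of faces of cones and the fixed point argument in \cite[Lemmas 2.7, 2.8 and Proposition 2.9]{MZ18}.

(2) For $K_X$ pseudo-effective, \cite{MZ18} runs a further MMP, applies abundance for $K_X\equiv0$, takes the index-one cover, and quotes the structure theorems for non-uniruled varieties with polarized endomorphisms from \cite{NZ} and \cite[Theorem 1.21]{GKP}. We argue directly from two theorems which already underlie that proof: the existence of maximally quasi-\'etale covers, and Yau's characterization of torus quotients.
\end{remark}

\begin{remark}
The following ideas come from earlier work.

(1) The principle that an isolated ray of an invariant cone is periodic, when the cone has an interior eigenvector, is not new. Meng \cite[Section 4]{Me19} uses it on a face of $\NE(X)$ to produce a periodic ray for quasi-amplified endomorphisms in the Calabi--Yau setting. This is the closest precedent for our proof of Proposition \ref{periodic}. Our observation is that, applied to the whole of $\NE(X)$, it gives all the periodicity needed in Theorem \ref{main}.

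(2) The averaging in Lemma \ref{descent} is a variant of the Ces\`aro means in \cite[Lemma 3.5]{MZ18}, credited there to Dinh. The passage to linear equivalence is \cite[Lemma 2.3]{NZ}, which we reprove.

(3) In Proposition \ref{psef}, the plan of finding a smooth cover with vanishing Chern numbers is due to Nakayama and Zhang \cite[Theorem 3.3]{NZ}. That endomorphisms lift to a suitable maximally quasi-\'etale cover is proved by Matsumura and Zhong \cite[Theorem 1.6]{MaZ}.

(4) Lemma \ref{dense} is a form of \cite[Lemma 4.7]{MZ18}, and Section \ref{sec-fib} condenses the proofs of \cite[Lemmas 5.2 and 5.3]{MZ18}. The extension of $f$ across the flip of a fixed ray goes back to \cite[Lemma 3.6]{Zh10}.
\end{remark}

\section{Preliminary results}

This section lists the theorems we quote. None of them involves an endomorphism. Our terminology is that of \cite{KM}. A normal variety $X$ is {\it of klt type} if $(X,\Delta)$ is klt for some effective $\Q$-divisor $\Delta$.

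\begin{theorem}\label{mmp}
Let $X$ be a $\Q$-factorial klt projective variety.
\begin{itemize}
\item[(1)] For $H$ ample and $\varepsilon>0$, only finitely many extremal rays of $\NE(X)$ are $(K_X+\varepsilon H)$-negative.
\item[(2)] A $K_X$-negative extremal ray $R$ has a contraction $\pi:X\to Z$. Here $Z$ is projective of klt type, $\pi_*\mathcal O_X=\mathcal O_Z$, and the contracted curves are those with class in $R$. A $\Q$-divisor which is zero on $R$ is $\Q$-linearly equivalent to a pullback from $Z$. In particular, $\pi^*\N^1(Z)=R^\perp$.
\item[(3)] If $\pi$ is a divisorial or Fano contraction, then $Z$ is $\Q$-factorial klt. If $\pi$ is small, then its flip $\pi^+:X^+\to Z$ exists: $\pi^+$ is small, $K_{X^+}$ is $\pi^+$-ample, $X^+$ is $\Q$-factorial klt, and strict transform identifies $\N^1(X^+)$ with $\N^1(X)$.
\item[(4)] If $K_X$ is not pseudo-effective, then some finite sequence of divisorial contractions and flips leads from $X$ to a variety with a Fano contraction.
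\end{itemize}
\end{theorem}

See \cite[Theorem 3.7, Corollaries 3.17 and 3.18, Section 3.7]{KM}, together with \cite[Corollary 4.5]{Fu} for the singularities of $Z$, and \cite[Corollaries 1.4.1 and 1.3.3]{BCHM} for flips and for (4).

\begin{theorem}\label{covers}
Let $X$ be a projective variety of klt type and of dimension $n$.
\begin{itemize}
\item[(1)] Quasi-\'etale covers of $X$ are of klt type, and rational maps from $X$ to abelian varieties are morphisms
{\rm(\cite[Proposition 5.20, Theorem 5.22]{KM}, \cite[Lemma 8.1]{Ka})}.
\item[(2)] $X$ has only finitely many quasi-\'etale covers of a given degree.
\item[(3)] There is a quasi-\'etale cover $\widetilde X\to X$ such that all quasi-\'etale covers of $\widetilde X$ are \'etale {\rm(\cite[Theorem 1.5]{GKP})}.
\item[(4)] Suppose that $X$ is smooth, $K_X\equiv0$ and, if $n\ge2$, that $c_2(X)\cdot H^{n-2}=0$ for some ample $H$. Then some finite \'etale cover of $X$ is an abelian variety {\rm(\cite{Yau}, \cite[Chapter IV, Corollary 4.15]{Kob})}.
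\end{itemize}
\end{theorem}

By purity, quasi-\'etale covers of $X$ correspond to connected finite \'etale covers of $X_{\reg}$. So over $\mathbb C$, (2) holds because $\pi_1(X_{\reg})$ is finitely generated. Assertions (2)--(4) pass from $\mathbb C$ to $k$ by the Lefschetz principle, since in characteristic zero the finite \'etale covers of a variety are unchanged by an extension of algebraically closed base fields.

\begin{definition}\label{def-rc}
A dominant rational map of projective varieties is an {\it RC fibration} if it is birationally equivalent to a morphism of projective varieties whose general fibre is irreducible and rationally connected. This then holds for every such morphism, as their general fibres are birational.
\end{definition}

\begin{theorem}\label{rc}
Fano contractions of klt projective varieties are RC fibrations. A composition of RC fibrations is an RC fibration.
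\end{theorem}

The first assertion is the rational connectedness of klt Fano varieties \cite{qZh}. The second is \cite[Corollary 1.3]{GHS}, applied on smooth models to a general fibre of the composition.

\section{Properties of polarized endomorphisms}

The norm in the next lemma is the usual order-unit norm of the nef cone.

\begin{lemma}\label{norm}
Let $f$ be a surjective endomorphism of a projective variety $X$ of dimension $n>0$, with $f^*H\equiv qH$ for an ample divisor $H$. Then $f$ is finite of degree $q^n$. The map $T:=f^*/q$ is an automorphism of $\N^1(X)$ with $T(\Nef(X))=\Nef(X)$, and it is an isometry for the norm
$$\|D\|:=\inf\{t\ge0\mid tH+D\text{ and }tH-D\text{ are nef}\,\}.$$
\end{lemma}

\begin{proof}
As $f^*H$ is ample, $f$ is finite, and $(f^*H)^n=q^nH^n$ gives its degree. Every curve is the image of a curve. So $T$ is injective, hence bijective, and $TD$ is nef if and only if $D$ is. The formula defines a norm because the closed convex cone $\Nef(X)$ contains no line and has $H$ in its interior. Since $T$ preserves both $\Nef(X)$ and $H$, it preserves the norm.
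\end{proof}

\begin{lemma}\label{descent}
Let $\pi:X\to Z$ be a surjective morphism of normal projective varieties, and let $f,g$ be surjective endomorphisms of $X,Z$ with $\pi\circ f=g\circ\pi$. If $f$ is $q$-polarized, then so is $g$.
\end{lemma}

\begin{proof}
We may assume $\dim(Z)>0$. Restrict the norm of Lemma \ref{norm} along the injection $\pi^*:\N^1(Z)\to\N^1(X)$. Then $g^*/q$ is an isometry, so the group it generates has compact closure $G$ in $\mathrm{GL}(\N^1(Z))$. This $G$ preserves $\Nef(Z)$, and hence its interior. The Haar average of the $G$-orbit of an ample class is thus an ample class in $\ker(g^*-q)$. This kernel is defined over $\Q$ and ampleness is open, so $g^*L\equiv qL$ for an ample Cartier divisor $L$.

After taking a multiple of $L$, the class of $g^*L-qL$ lies in the abelian variety $\Pic^0(Z)$. It suffices to show that $g^*-q$ is surjective on $\Pic^0(Z)$. Indeed, we can then write $g^*L-qL\sim g^*P-qP$ with $P\in\Pic^0(Z)$, and $L-P$ polarizes $g$.

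If it is not surjective, its kernel contains an abelian subvariety $B\ne0$. The Poincar\'e bundle on $Z\times B$ defines a non-constant morphism $a:Z\to B^\vee$, and $a\circ g-qa$ is constant by the seesaw principle. For $\Theta$ ample on $B^\vee$, the class $D:=a^*\Theta$ is therefore non-zero and satisfies $g^*D\equiv q^2D$. This contradicts $\|g^*D\|=q\|D\|$.
\end{proof}

\begin{lemma}\label{dense}
Let $h$ be an \'etale $q$-polarized endomorphism of a projective variety $V$. Then a non-empty subset $\Sigma\subseteq V$ with $h^{-1}(\Sigma)\subseteq\Sigma$ is Zariski dense.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of $\Sigma$. As $h$ is open, $h^{-1}(Z)\subseteq Z$. Put $n=\dim(V)$ and $s=\dim(Z)$. Let $\deg$ denote the total degree of the $s$-dimensional components of a closed set, with respect to a divisor polarizing $h$. Since $h$ is \'etale of degree $q^n$, the projection formula gives
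$$q^n\deg Z=q^s\deg h^{-1}(Z)\le q^s\deg Z.$$
Hence $s=n$.
\end{proof}

\section{Quasi-\'etale covers and the pseudo-effective case}

\begin{proposition}\label{psef}
Let $f$ be a $q$-polarized endomorphism of a klt projective variety $X$ with $K_X$ pseudo-effective.
\begin{itemize}
\item[(1)] There is a quasi-\'etale cover $\tau:A\to X$ by an abelian variety, such that $f$ lifts to a $q$-polarized endomorphism of $A$.
\item[(2)] A non-empty subset $\Sigma\subseteq X$ with $f^{-1}(\Sigma)\subseteq\Sigma$ is Zariski dense.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f^*H\sim qH$ with $H$ ample, and assume $n:=\dim(X)>0$. Write $K_X=f^*K_X+R_f$, where $R_f\ge0$ is the ramification divisor. By the projection formula, $f^*K_X\cdot H^{n-1}=qK_X\cdot H^{n-1}$. So
$$R_f\cdot H^{n-1}=(1-q)K_X\cdot H^{n-1}\le0.$$
Thus $R_f=0$, that is, $f$ is quasi-\'etale.

We construct covers to which $f$ lifts. Fix an algebraic closure $\Omega$ of $k(X)$, and extend $f^*:k(X)\to k(X)$ to $\sigma:\Omega\to\Omega$. For $d\ge1$, consider the fields $k(X)\subseteq M\subseteq\Omega$ which define quasi-\'etale covers of $X$ of degree at most $d$. By Theorem \ref{covers}(2) there are finitely many, so their compositum $M_d$ defines a quasi-\'etale cover $\tau_d:V_d\to X$.

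For each such $M$, the field $k(X)\,\sigma(M)$ belongs to a component of the pullback of the cover by $f$. This component has degree at most $d$. It is \'etale over $f^{-1}(X_{\reg})$, whose complement has codimension at least two. Hence $\sigma(M)\subseteq M_d$, and so $\sigma(M_d)\subseteq M_d$. By functoriality of normalization, $\sigma$ defines a finite morphism $h_d:V_d\to V_d$ with
$$\tau_d\circ h_d=f\circ\tau_d.$$
It is $q$-polarized by $\tau_d^*H$, and it is quasi-\'etale because $f\circ\tau_d$ is.

Choose $d$ so large that $V:=V_d$ covers the $\widetilde X$ of Theorem \ref{covers}(3), and put $h:=h_d$ and $L:=\tau_d^*H$. Both $V\to\widetilde X$ and its composition with $h$ are \'etale, so $h$ is \'etale. Then $h^{-1}(\Sing V)=\Sing V$, and $V$ is smooth by Lemma \ref{dense}. Now $h^*T_V\cong T_V$. By Lemma \ref{norm}, $\|K_V\|=\|h^*K_V\|=q\|K_V\|$, so $K_V\equiv0$. If $n\ge2$, then
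$$q^n\,c_2(V)\cdot L^{n-2}=h^*c_2(V)\cdot(h^*L)^{n-2}=q^{n-2}\,c_2(V)\cdot L^{n-2},$$
so $c_2(V)\cdot L^{n-2}=0$.

By Theorem \ref{covers}(4), $V$ has a finite \'etale cover $A_0$ which is an abelian variety. For $e\ge\deg(A_0\to X)$, the variety $A:=V_e$ is a quasi-\'etale cover of $A_0$. It is \'etale over $A_0$ by purity, and hence is an abelian variety \cite[Section 18]{Mu}. So $\tau_e$ and $h_e$ satisfy (1). The map $h_e$ is \'etale by purity, and Lemma \ref{dense} applied to $\tau_e^{-1}(\Sigma)$ gives (2).
\end{proof}

\section{Fibrations over the end product}\label{sec-fib}

\begin{lemma}\label{fibration}
Let $\phi:X\dashrightarrow Y$ be an RC fibration, where $X$ is of klt type and $Y$ is klt with $K_Y$ pseudo-effective. Let $f,g$ be polarized endomorphisms of $X,Y$ with $\phi\circ f=g\circ\phi$. Then $\phi$ is an equi-dimensional morphism, and all its fibres are irreducible and rationally connected.
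\end{lemma}

\begin{proof}
Let $W$ be the normalized graph of $\phi$. The map $f\times g$ induces a finite surjective endomorphism $F$ of $W$. It is closed, and it is open because $W$ is normal. The general fibre of $W\to Y$ is connected and $Y$ is normal, so every fibre $W_y$ is connected.

The set $F^{-1}(W_{g(y)})$ is a finite disjoint union of fibres, one of which is $W_y$. Hence $F(W_y)$ is open and closed in $W_{g(y)}$, and
$$F(W_y)=W_{g(y)}.$$
Call $y$ {\it good} if $W_y$ is irreducible, rationally connected and of dimension $\dim(X)-\dim(Y)$. These properties pass to finite images, so $g$ sends good points to good points. The set $\Sigma$ of the remaining points thus satisfies $g^{-1}(\Sigma)\subseteq\Sigma$. It is not dense, since a general point is good. By Proposition \ref{psef}(2), it is empty.

It remains to show that $\phi$ is a morphism, for then $W=X$. Take $\tau:A\to Y$ as in Proposition \ref{psef}(1), and let $X'$ be the normalization of $X$ in a compositum of $k(X)$ and $k(A)$ over $k(Y)$. Let $U\subseteq X$ be the open set on which $\phi$ is defined and has values in $Y_{\reg}$. Since $W\to Y$ is equi-dimensional, $X\setminus U$ has codimension at least two. Since $\tau$ is \'etale over $Y_{\reg}$, the cover $X'\to X$ is \'etale over $U$. So it is quasi-\'etale, and $X'\dashrightarrow A$ is a morphism by Theorem \ref{covers}(1).

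The graph of $\phi$ is the image of the resulting morphism $X'\to X\times Y$. It is therefore finite over $X$. Being also birational to the normal variety $X$, it maps isomorphically onto $X$.
\end{proof}

\section{Minimal Model Program for polarized endomorphisms}

In this section $X$ is a $\Q$-factorial klt projective variety, and $f^*H\sim qH$ with $H$ ample.

\begin{proof}[Proof of Proposition \ref{periodic}]
Let $S:=f_*/q$ act on $\N_1(X)$. It is the transpose of the map $T$ of Lemma \ref{norm}. So it is an isometry for the dual norm, $S(\NE(X))=\NE(X)$, and $H\cdot Sz=H\cdot z$ for all $z$. Hence $S$ permutes the set
$$E:=\{z\in\NE(X)\mid H\cdot z=1\text{ and }\R_{\ge0}\,z\text{ is an extremal ray}\}.$$
Let $v\in E$ span $R$, and choose $\varepsilon>0$ with $(K_X+\varepsilon H)\cdot v<0$. By Theorem \ref{mmp}(1), the open half-space where $K_X+\varepsilon H$ is negative contains only finitely many points of $E$. So for some $\delta>0$, the only point of $E$ at distance less than $\delta$ from $v$ is $v$ itself. The sequence $(S^iv)_{i\ge0}$ is bounded, so there are $i<j$ with
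$$\|S^{j-i}v-v\|=\|S^jv-S^iv\|<\delta.$$
Therefore $S^{j-i}v=v$.
\end{proof}

\begin{lemma}\label{step}
Let $\pi:X\to Z$ contract a $K_X$-negative extremal ray $R$ with $f_*R=R$. Then $f$ descends to a $q$-polarized endomorphism of $Z$. If $\pi$ is small, with flip $\phi:X\dashrightarrow X^+$, then $\phi\circ f\circ\phi^{-1}$ is a $q$-polarized endomorphism of $X^+$.
\end{lemma}

\begin{proof}
The morphism $\pi\circ f$ contracts every curve contracted by $\pi$. By rigidity, $\pi\circ f=g\circ\pi$ for a surjective endomorphism $g$ of $Z$. Lemma \ref{descent} gives an ample Cartier divisor $H_Z$ with $g^*H_Z\sim qH_Z$.

Suppose $\pi$ is small, and denote strict transforms on $X^+$ by a superscript $+$. Choose a rational $c>0$ with $(H+cK_X)\cdot R=0$. By Theorem \ref{mmp}(2), $H+cK_X$, and hence $H^++cK_{X^+}$, is $\Q$-linearly equivalent to a pullback from $Z$. So $-H^+$ is ample over $Z$. For a suitable multiple $L$ of $m\pi^*H_Z-H$ with $m\gg0$, it follows that
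$$L^+\text{ is ample and Cartier},\qquad f^*L\sim qL.$$

Let $\nu:V\to X^+$ be the normalization of $X^+$ in the field extension defined by $\phi\circ f$. Then $\phi\circ f=\nu\circ\psi$ with $\psi:X\dashrightarrow V$ birational. Let $U\subseteq X$ and $U^+\subseteq X^+$ be open sets identified by $\phi$, with complements of codimension at least two. By uniqueness of normalization, $\psi$ identifies $f^{-1}(U)$ with $\nu^{-1}(U^+)$. As $f$ and $\nu$ are finite, $\psi$ is an isomorphism in codimension one, and it takes $f^*L$ to $\nu^*L^+$.

Thus $\psi\circ\phi^{-1}:X^+\dashrightarrow V$ is an isomorphism in codimension one which matches the linear equivalence classes of the ample divisors $qL^+$ and $\nu^*L^+$. It identifies their section rings, and so it is an isomorphism. Hence $\phi\circ f\circ\phi^{-1}=\nu\circ(\psi\circ\phi^{-1})$ is a morphism, and it pulls $L^+$ back to a divisor linearly equivalent to $qL^+$.
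\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We first build the sequence without reference to $f$. If $K_X$ is pseudo-effective, take $r=1$. Otherwise, use Theorem \ref{mmp}(4) to reach a Fano contraction, and start again from its base. The dimension drops each time. So we obtain a finite sequence
$$X=X_1\dashrightarrow\cdots\dashrightarrow X_r=Y$$
of $\Q$-factorial klt varieties with $K_Y$ pseudo-effective, where $Y$ may be a point. If $r>1$, the last step is a Fano contraction. Let $\pi_i:X_i\to Z_i$ be the $i$-th contraction, so that $Z_i=X_{i+1}$ unless the step is a flip.

Apply Proposition \ref{periodic} and Lemma \ref{step} to the steps in turn, replacing $f$ by a power each time. In the end $f$ is $q$-polarized for some $q$, and it descends to $q$-polarized endomorphisms of all the $X_i$ and $Z_i$. Choose ample Cartier divisors $H_i$ with $f_i^*H_i\sim qH_i$. Proposition \ref{psef}(1), applied to $f_r$, shows that $Y$ is $Q$-abelian and gives (1).

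By Theorem \ref{rc}, the maps $X_i\dashrightarrow Y$ and $Z_i\dashrightarrow Y$ are RC fibrations. Their sources are of klt type. By Lemma \ref{fibration} they are all morphisms, so the sequence is a relative MMP over $Y$. The same lemma gives the assertions on fibres, which completes (2).

Pullback gives injections $\N^1(X_{i+1})\to\N^1(X_i)$ compatible with $f_{i+1}^*$ and $f_i^*$. For a flip, the compatibility holds because these two finite morphisms agree in codimension one, and the injection is bijective. For a contraction, the image is the hyperplane orthogonal to the contracted ray, and this hyperplane does not contain $H_i$. So the pullbacks of $\N^1(Y)$ and of the $H_i$ with $i<r$ span $\N^1(X)$. Also $\deg f_i=q^{\dim(X_i)}$ by Lemma \ref{norm}. This proves (3).

Finally, $f$ and $f_r$ are both $q$-polarized, so if either acts as a scalar, it acts as $q\,\id$. Hence (4) follows from (3).
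\end{proof}

\begin{remark}
(1) The power of $f$ can be fixed in advance, in terms of the Picard number $\rho(X)$ alone. Choose $m$ with $\zeta^m=1$ for all roots of unity $\zeta$ of degree at most $\rho(X)$ over $\Q$. As $T=f^*/q$ is defined over $\Q$, no root of unity other than $1$ is an eigenvalue of $T^m$. After replacing $f$ by $f^m$, the equality $S^{j-i}v=v$ in the proof of Proposition \ref{periodic} therefore forces $Sv=v$. The condition on eigenvalues passes to each invariant subspace $\N^1(X_i)$. So every finite sequence of steps of the MMP starting from $X$ is $f^m$-equivariant.

(2) Lemma \ref{norm} needs an ample eigenvector. Our argument does not give the extension of Theorem \ref{main} to int-amplified endomorphisms \cite{Me20}, nor the finiteness of the set of negative extremal rays \cite{MZ20}.
\end{remark}

\end{document}
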